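\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Conjecturex}{Conjecture}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\oU}{\mathcal{U}}
\newcommand{\oX}{\mathcal{X}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
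\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\step}[2]{\par\medskip{\sc Step #1:} #2\par}

\begin{document}

\title[Primary parametrizations of K3 surfaces]{Jacobian Supersingular K3 Surfaces Admit Primary Parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every supersingular K3 surface of Artin invariant at most $9$ receives a dominant rational map from $\PP^3$ with geometrically irreducible generic fiber. For such surfaces over large finite fields, we deduce that weak approximation over function fields holds up to a bounded power of Frobenius, away from finitely many points. The proof rests on a structure theorem for families of moving torsors: the total space is purely inseparably isogenous to the product of the special fiber with a line.
\end{abstract}

\maketitle

\section{Introduction}

By Castelnuovo's theorem, a unirational complex surface is rational. In characteristic $p>0$, even a K3 surface can be unirational. Shioda \cite{shioda74} showed that it must then be {\em supersingular}, that is, have Picard rank $22$. The N\'eron--Severi lattice of a supersingular K3 surface has discriminant $-p^{2\sigma_0}$, where $1\leq\sigma_0\leq10$ is the {\em Artin invariant} \cite{artin}.

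\begin{Conjecturex}[Artin, Rudakov, Shafarevich, Shioda]
Every supersingular K3 surface is unirational.
\end{Conjecturex}

The classical cases are Kummer surfaces \cite{shioda77} and surfaces in characteristic $2$ \cite{rs78}. Liedtke \cite{liedtke} approached the conjecture through the one-parameter family of torsors that is attached to a Jacobian elliptic fibration. His argument required the members of this family to have purely inseparable multisections, and Bragg and Lieblich \cite{blpoints} showed that in general they do not. Recently, Zou \cite{zou} proved the conjecture for $\sigma_0\leq9$, by mapping rational multisections of the torsors to the Jacobian. For $p\geq5$, these are exactly the surfaces that carry a Jacobian elliptic fibration.

Rudakov and Shafarevich also asked, with some doubt, whether one can find {\em purely inseparable} parametrizations \cite[Question 6]{rs78}. The difference matters in applications. A parametrization $\PP^2\dashrightarrow X$ that is not purely inseparable factors through a separable cover of $X$, and all rational curves and rational points that it produces lift to this cover. Thus, unirationality alone leaves open whether they can pass through prescribed points over a finite field, or whether the rational points form a thin set.

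What one needs for such questions is that $k(X)$ is separably closed in a purely transcendental extension of $k$, of whatever dimension. Borrowing the classical term for such field extensions, we call a dominant rational map {\em primary} if its generic fiber is geometrically irreducible. A generically finite map is primary if and only if it is purely inseparable. Our main result is that one additional variable suffices.

\begin{Theoremx}
Let $X$ be a supersingular K3 surface with $\sigma_0\leq9$ in characteristic $p\geq5$. Then, there exists a primary rational map
$$
\PP^3\,\dashrightarrow\,X .
$$
\end{Theoremx}

For separably rationally connected varieties, Koll\'ar \cite{kollar} constructed families of rational curves that do not lift to covers, by deforming and smoothing free curves. There are no free rational curves on a K3 surface. Instead, we deform its Frobenius morphism.

\begin{Theoremx}
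For $X$ as above, there exist a power $q$ of $p$ and a rational map
$$
\Psi\,:\,X\times\Aff^n\,\dashrightarrow\,X^{(q)}
$$
that restricts to the Frobenius morphism on $X\times\{0\}$, and such that $(\pr_X,\Psi):X\times\Aff^n\dashrightarrow X\times X^{(q)}$ is primary.
\end{Theoremx}

We refer to Theorem \ref{thm:main} for both statements. They imply the Hilbert property for $X$, see Corollary \ref{cor:covers}.

Weak approximation is more delicate. Valloni \cite{valloni} showed that it fails on a constant supersingular K3 surface in characteristic $2$, and that the Brauer--Manin obstruction does not explain this failure. We prove that, away from finitely many points, a fixed power of Frobenius removes all obstructions.

\begin{Theoremx}
Let $X$ be as above and defined over a finite field. Then, there exist a finite extension $\FF_q$ of this field, a finite set of closed points $B\subset X$, and an integer $e$ with the following property. For every global field $F\supset\FF_q$ and every finite set $S$ of places, the closure of $X(F^{1/p^e})$ in $\prod_{v\in S}X(F_v^{1/p^e})$ contains
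$$
\prod_{v\in S}\,(X\setminus B)(\OO_v).
$$
\end{Theoremx}

In particular, there are morphisms $\PP^1\to X$ over $\FF_q$ with arbitrarily many prescribed values outside $B$. This is an analog of a theorem of Koll\'ar and Szab\'o \cite{ks} for separably rationally connected varieties. We refer to Theorem \ref{thm:approx} and Corollary \ref{cor:interpolation} for details.
\medskip

The main tool is again the family of moving torsors $\oX\to\Aff^1$, which goes back to Artin \cite{artin}, and which Bragg and Lieblich \cite{bltwistor} constructed over the affine line as a supersingular twistor space. The isogeny that was sought in \cite{liedtke} for the individual fibers turns out to exist for the total space.

\begin{Theoremx}
Let $\oX\to\Aff^1$ be the family of moving torsors of a Jacobian elliptic supersingular K3 surface $X$ in odd characteristic. Then, the threefold $\oX$ is purely inseparably isogenous to $X\times\Aff^1$.
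\end{Theoremx}

In general, this isogeny does not respect the projections to $\Aff^1$. It comes from the map $\oX\dashrightarrow X$ induced by multiplication by $p$, which is also the map used by Zou. We show that the components of its general fiber are rational curves. Next, we show that the automorphisms of the generic fiber of $\oX\to\Aff^1$ do not preserve this ruling. This gives a second ruling of $X\times\Aff^1$, whose lines project to rational curves through the generic point of $X$. In particular, we obtain another proof of Zou's theorem, which does not use rational multisections.

We do not settle the conjecture for $\sigma_0=10$, which remains open in odd characteristic. Section \ref{subsec:ten} explains which part of our argument applies there.
\medskip

This article is organized as follows:

In Section \ref{sec:torsors}, we construct the ruling of a family of moving torsors and show that it is not unique.

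In Section \ref{sec:sprays}, we turn two rulings into a deformation of Frobenius, and prove the main result.

In Section \ref{sec:points}, we give the applications to rational curves and rational points, and discuss small characteristics.

\section{Rulings on families of moving torsors}
\label{sec:torsors}

In this section, we first fix some terminology. Then, we describe the function field of a family of moving torsors, and study the action of the automorphisms of its generic fiber. We work over an algebraically closed field $k$ of odd characteristic $p$. Cohomology with coefficients in finite group schemes is flat cohomology.

\subsection{Perfect maps and aperiodic automorphisms}
We write $L^{\pf}$ for the perfect closure of a field $L$. For a variety $V$ and a power $q$ of $p$, let $V^{1/q}$ be the variety with structure sheaf $\OO_V^{1/q}$. Then, $V^{1/q}\to V$ is a universal homeomorphism, $V^{1/q}$ is smooth if $V$ is, and $(\Aff^n)^{1/q}\cong\Aff^n$.

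\begin{Definition}
A {\em perfect rational map} $V\dashrightarrow W$ is a rational map between the perfections of $V$ and $W$. It is represented by a rational map $V^{1/q}\dashrightarrow W$ for all large $q$. The varieties $V$ and $W$ are {\em purely inseparably isogenous} if $k(V)^{\pf}\cong k(W)^{\pf}$ over $k$.
\end{Definition}

A perfect rational map is defined on an open subset of $V$, where it can be evaluated at points with values in perfect fields. Such maps are restricted and composed in the usual way. We call one {\em primary} if its representatives are.

We call an automorphism of a K3 surface {\em aperiodic} if none of its eigenvalues on the geometric N\'eron--Severi group is a root of unity. We will use the following theorem twice.

\begin{Theorem}[Yu {\cite[Theorem 1.3]{yu}}]
\label{thm:yu}
A supersingular K3 surface over an algebraically closed field of odd characteristic has an automorphism whose characteristic polynomial on $\NS$ is a Salem polynomial of degree $22$. In particular, it has an aperiodic automorphism.\qed
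\end{Theorem}

\subsection{Additive families of torsors}
For the rest of this section, let $X\to\PP^1$ be a Jacobian elliptic fibration on a supersingular K3 surface. Let $K=k(u)$ be the function field of $\PP^1$, and let $E/K$ be the generic fiber. We denote the coordinate of $\GG_a$ by $\tau$.

\begin{Definition}
A class $\beta\in\Br(X\times\GG_a)$ is {\em moving} if
\begin{enumerate}
\item it is additive, that is, $\beta(\tau+\tau')=\beta(\tau)+\beta(\tau')$ in $\Br(X\times\GG_a^2)$, and
\item for every algebraically closed field $\Omega\supseteq k$, the homomorphism $\Omega\to\Br(X_\Omega)$, $a\mapsto\beta(a)$, has finite kernel.
\end{enumerate}
\end{Definition}

\begin{Proposition}[Artin, Bragg--Lieblich]
\label{prop:class}
Moving classes exist.
\end{Proposition}

\begin{proof}
Let $\pi:X\to\Spec k$ be the structure morphism. By \cite[Theorem 2.1.6 and Proposition 2.2.4]{bltwistor}, the flat sheaf $R^2\pi_*\mu_p$ is a smooth group scheme with identity component $\GG_a$. We have $\pi_*\mu_p=\mu_p$ and $R^1\pi_*\mu_p=0$. Thus, a point of $X(k)$ splits the Leray sequence, and
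$$
H^2(X\times T,\mu_p)\,=\,H^2(T,\mu_p)\oplus(R^2\pi_*\mu_p)(T)
$$
functorially in $T$. The inclusion of the identity component is therefore an additive class in $H^2(X\times\GG_a,\mu_p)$, and it induces injections $\Omega\to H^2(X_\Omega,\mu_p)$. Its image in the Brauer group is moving, because the kernel of $H^2(X_\Omega,\mu_p)\to\Br(X_\Omega)$ is the finite group $\Pic(X_\Omega)/p$.
\end{proof}

Let us fix a moving class $\beta$ and construct the associated torsors. For $S=\Aff^n_K$, consider the projection $\varpi:E\times_KS\to S$. We have $R^1\varpi_*\GG_m=E\times\ZZ$ and $H^1(S,\ZZ)=0$. Hence, the Leray spectral sequence gives a functorial homomorphism
$$
\ker\left(\Br(E\times_KS)\to H^0(S,R^2\varpi_*\GG_m)\right)\,\longrightarrow\,H^1(S,E).
$$
For $n=1$, the sheaf $R^2\varpi_*\GG_m$ vanishes by \cite[Corollaire 3.2]{grothendieck}. Thus, $\beta$ yields an additive class
$$
c\,\in\,H^1(\Aff^1_K,E).
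$$
Additivity implies $c(0)=0$ and $pc=0$.

Next, since $E(S)=E(K)$, there is an exact sequence
$$
0\,\to\,E(K)/p\,\to\,H^1(S,E[p])\,\to\,H^1(S,E)[p]\,\to\,0 .
$$
It shows that a class on the right that vanishes at the origin has a unique lift that vanishes at the origin. Let $P\to\Aff^1_K$ be the $E[p]$-torsor that lifts $c$ in this way. By uniqueness for $n=2$, the class of $P$ is additive. The $E$-torsor of class $c$ is
$$
\oT\,:=\,(P\times_KE)/E[p]\,\to\,\Aff^1_K .
$$
We denote its function field by $L$. It has transcendence degree $3$ over $k$ and contains $u$ and $\tau$. By the {\em family of moving torsors} $\oX\to\Aff^1$ we mean a model of $L$ over the $\tau$-line. Only its birational class will play a role.

Finally, we recall that for $\Omega$ algebraically closed, the Leray homomorphism identifies $\Br(X_\Omega)$ with the group of everywhere locally trivial classes in $H^1(\Omega(u),E)$, see \cite[Section 4]{grothendieck}. The minimal model of such a torsor is a supersingular K3 surface with the same singular fibers as $X_\Omega$, see \cite[Chapter 5]{cd}, \cite[Chapter 11]{huybrechts}, or \cite[Section 4.3]{bltwistor}.

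\subsection{The ruling}
Let $E[p]^0$ be the identity component of $E[p]$, and set
$$
E'\,:=\,E/E[p]^0,\qquad N\,:=\,E[p]/E[p]^0,\qquad Q\,:=\,P/E[p]^0 .
$$
Then, $N\subset E'$ is \'etale of order $1$ or $p$, and $Q\to\Aff^1_K$ is an $N$-torsor with additive class.

\begin{Lemma}
\label{lem:b}
If $N$ has order $p$, then $Q_{\overline K}\to\Aff^1_{\overline K}$ is given by an equation
$$
z^p-z\,=\,b\tau\qquad\mbox{with }b\in\overline K .
$$
\end{Lemma}

\begin{proof}
We identify $N_{\overline K}$ with $\ZZ/p\ZZ$. By Artin--Schreier theory, the torsor is given by $z^p-z=h(\tau)$, where the polynomial $h$ has no constant term, and is zero or of degree $d$ prime to $p$. By additivity,
$$
h(\tau+\tau')-h(\tau)-h(\tau')\,=\,r^p-r
$$
for some $r\in\overline K[\tau,\tau']$. If $d\geq2$, then the monomial $\tau^{d-1}\tau'$ occurs on the left, so that the left side has degree $d$. This is impossible, since the right side is constant or of degree divisible by $p$.
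\end{proof}

If $N$ is trivial, we set $b:=0$.

\begin{Theorem}
\label{thm:ruling}
There exist a field $K\subset M\subset L^{\pf}$, which is isomorphic to $k(X)^{\pf}$ over $K$, and an element $w$ that is transcendental over $M$, such that
$$
L^{\pf}\,=\,M(w)^{\pf}.
$$
In particular, $\oX$ is purely inseparably isogenous to $X\times\Aff^1$. More precisely,
\begin{enumerate}
\item If $b=0$, then we may take $w=\tau$.
\item If $b\neq0$, then $L^{\pf}\otimes_M\overline M=\overline M(\tau,z)^{\pf}$, where $z^p-z=b\tau$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The morphism
$$
\oT\,\to\,\oT'\,:=\,\oT/E[p]^0\,=\,(Q\times_KE')/N
$$
is finite, surjective and radicial. Thus, $L^{\pf}=K(\oT')^{\pf}$.

Suppose that $b=0$. Then, $Q$ is geometrically trivial, and hence comes from a torsor over $\Spec K$. Being trivial at the origin, it is trivial. We conclude that $\oT'=\Aff^1_K\times_KE'$. Since $E\to E'$ is purely inseparable, we obtain claim (1) with $M:=K(E')^{\pf}$.

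Suppose that $b\neq0$. We consider the projection
$$
\oT'\,\to\,E'/N\,=\,E/E[p]\,\cong\,E
$$
and set $M:=K(E'/N)^{\pf}$. Let $D$ be the fiber over $\Spec M$. The choice of a point of $E'(\overline M)$ above the generic point identifies $D_{\overline M}$ with $Q_{\overline M}$, compatibly with $\tau$. By Lemma \ref{lem:b}, this is an affine line with coordinate $z$. Since $M$ is perfect, the regular compactification of $D$ is a smooth conic, and its unique point at infinity is rational. Hence, $D\cong\Aff^1_M$, and a coordinate $w$ on $D$ has the required properties. This establishes claim (2).
\end{proof}

\subsection{A second ruling}
Let $\kappa:=k(\tau)^{\pf}$, let $\Omega$ be an algebraic closure of $\kappa$, and set $G:=\mathrm{Gal}(\Omega/\kappa)$. Let $C$ be the fiber of $\oT\to\Aff^1_K$ over $\Spec\kappa(u)$, and let
$$
Y\,\to\,\PP^1_\kappa
$$
be its minimal regular model. Since $\Omega/\kappa$ is separable, $Y_\Omega$ is the minimal model of the torsor of class $\beta(\tau)\in\Br(X_\Omega)$. Thus, it is a supersingular K3 surface. We have $\kappa(Y)^{\pf}=L^{\pf}$, so that automorphisms of $Y$ act on $L^{\pf}$, provided they are defined over $\kappa$.

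\begin{Proposition}
\label{prop:descent}
There exists an aperiodic automorphism $\gamma$ of $Y$ over $\kappa$.
\end{Proposition}

\begin{proof}
We argue in three steps.

\step{1}{The components of the singular fibers are defined over $\kappa$.}
The singular fibers of $Y_\Omega$ lie over the points $v\in\PP^1(k)$ for which $X_v$ is singular. For such a point, let $R$ be the henselization of $\PP^1_\kappa$ at $v$, and set $X_R:=X\times_{\PP^1}\Spec R$. By \cite[Th\'eor\`eme 3.1]{grothendieck}, the restriction $\Br(X_R)\to\Br(X_v\otimes_k\kappa)$ is bijective.

The latter group vanishes by the Hochschild--Serre spectral sequence. Indeed, $\Br(\kappa)=0$ by Tsen's theorem, and the curve $X_v\otimes\Omega$ has trivial Brauer group. Moreover, $\Pic(X_v\otimes\Omega)$ is an extension of a lattice with trivial $G$-action by $\GG_m(\Omega)$ or $\GG_a(\Omega)$, so that its first Galois cohomology vanishes.

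Thus, $\beta(\tau)$ is zero on $X_R$, and $C$ is a trivial torsor over the fraction field of $R$. By uniqueness of minimal models, $Y_v\cong X_v\otimes_k\kappa$.

\step{2}{The group $G$ acts trivially on $\NS(Y_\Omega)$.}
By Step 1, it acts trivially on the subgroup generated by vertical curves. The quotient by this subgroup is $\Pic(C_{\Omega(u)})$. There, $G$ preserves degrees, and the classes of degree zero embed equivariantly into $E(\Omega(u))$. Since $\Pic(X_\Omega)=\Pic(X)$, we have $E(\Omega(u))=E(K)$. Hence, $G$ acts unipotently on the lattice $\NS(Y_\Omega)$. As it acts through a finite quotient, it acts trivially.

\step{3}{Descent.}
By Theorem \ref{thm:yu}, there is an aperiodic $\gamma_0\in\Aut(Y_\Omega)$. The kernel $H$ of the action of $\Aut(Y_\Omega)$ on $\NS(Y_\Omega)$ fixes an ample class, and so, it is finite \cite[Chapter 5]{huybrechts}. By Step 2, every Galois conjugate of $\gamma_0$ is of the form $h\gamma_0$ with $h\in H$. Choose $a\geq1$ such that $\gamma_0^a$ centralizes $H$. Then, $(h\gamma_0)^a\in H\gamma_0^a$, and therefore
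$$
(h\gamma_0)^{a|H|}\,=\,\gamma_0^{a|H|}.
$$
Thus, $\gamma:=\gamma_0^{a|H|}$ is $G$-invariant and aperiodic.
\end{proof}

If $b\in k^\times$, then the pull-back of $\beta$ along the isogeny $z\mapsto(z^p-z)/b$ of $\GG_a$ is again a moving class, and its torsor $Q$ is geometrically trivial. Hence, we can always choose $\beta$ such that
\begin{equation}
\label{eq:normal}
b\,=\,0\qquad\mbox{or}\qquad b\,\notin\,k .
\end{equation}

\begin{Theorem}
\label{thm:second}
Assume \eqref{eq:normal}, and let $\gamma$ be an aperiodic automorphism of $Y$ over $\kappa$. Then, $\gamma^*M\neq M$.
\end{Theorem}

\begin{proof}
We set $u':=\gamma^*u$.

\step{1}{The extension $\kappa(Y)/\kappa(u,u')$ is finite and separable.}
Since $C$ is smooth, $du\neq0$. The rational multiples of $du$ cut out a saturated subsheaf $\mathcal N\subset\Omega^1_{Y/\kappa}$, which is invertible. If $du\wedge du'=0$, then $\gamma^*\mathcal N\cong\mathcal N$. Since $\gamma$ is aperiodic, this forces $\mathcal N\cong\OO_Y$. However, a K3 surface has no non-zero global $1$-forms \cite{rs76}. Thus, $du\wedge du'\neq0$, as claimed.
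\medskip

From now on, we assume that $\gamma^*M=M$ and derive a contradiction.

\step{2}{The case $b=0$.}
Here, $L^{\pf}=M(\tau)^{\pf}$ and $u,u'\in M$. Let $M_0$ be the separable closure of $k(u,u')$ in $M$. Both $\kappa(Y)$ and the compositum $\kappa M_0$ are separable algebraic over $\kappa(u,u')$, and $L^{\pf}$ is purely inseparable over each of them. Hence, they coincide. Since $\tau$ is transcendental over $M_0$ and $k$ is algebraically closed, we find
$$
\kappa(Y)\,=\,\mathrm{Frac}\,(\kappa\otimes_kM_0),\qquad\mbox{where }u\in M_0 .
$$
Thus, for every $a\in k$, the automorphism $\tau\mapsto\tau+a$ of $\kappa$ extends to an automorphism of $\kappa(Y)$ that fixes $u$. This means that the torsors of classes
$$
c(\tau+a)\,\in\,H^1(\Omega(u),E),\qquad a\in k,
$$
are all isomorphic as curves. Their classes then lie in a single orbit of the finite automorphism group of the elliptic curve $E_{\Omega(u)}$. But there are infinitely many of them, because $\beta$ is moving.

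\step{3}{The case $b\notin k$.}
We extend $\gamma^*|_M$ to an automorphism $\delta$ of $\overline M$. By Theorem \ref{thm:ruling}, $\gamma^*\otimes\delta$ is an automorphism of $\overline M(\tau,z)^{\pf}$. It fixes $\tau$, and so, it preserves $\overline M(\tau)$ together with the maximal separable subextension $\overline M(\tau,z)$. By Artin--Schreier theory, there exist $n\in\FF_p^\times$ and $r\in\overline M(\tau)$ with
$$
(\delta(b)-nb)\,\tau\,=\,r^p-r .
$$
The right side cannot have a simple pole at infinity, and thus, $\delta(b)=nb$.

Now, $b$ is algebraic over $k(u)$ and not in $k$. Hence, $k(b)$ and $k(u)$ have the same algebraic closure in $\overline M$, and $\delta$ preserves it. It follows that $u'=\delta(u)$ is algebraic over $k(u)$, which contradicts Step 1.
\end{proof}

\section{Sprays and primary parametrizations}
\label{sec:sprays}

In this section, we use the second ruling to move the generic point of $X$ along a rational curve. Then, we compose such motions, and an aperiodic automorphism of $X$ forces the result to be primary.

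\subsection{Sprays}
The following is a birational and inseparable version of Gromov's sprays \cite{gromov}, and the product below is his composition of sprays. The idea to use several rulings of $X\times\Aff^m$ appears in the work of Bogomolov, Karzhemanov, and Kuyumzhiyan \cite{bkk}.

\begin{Definition}
A {\em spray} on a variety $X$ is a perfect rational map
$$
\Psi\,:\,X\times\Aff^n\,\dashrightarrow\,X
$$
that is defined at the generic point of $X\times\{0\}$ and satisfies $\Psi(x,0)=x$. It is {\em trivial} if $\Psi=\pr_X$. It is {\em dominant}, respectively {\em primary}, if this holds for
$$
e_\Psi\,:=\,(\pr_X,\Psi)\,:\,X\times\Aff^n\,\dashrightarrow\,X\times X .
$$
\end{Definition}

The {\em product} of two sprays, and the {\em conjugate} of a spray by $g\in\Aut(X)$, are the sprays
$$
(\Psi_2*\Psi_1)(x,s_1,s_2):=\Psi_2(\Psi_1(x,s_1),s_2),
\qquad
\Psi^g(x,s):=g\,\Psi(g^{-1}x,s).
$$
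The product restricts to $\Psi_1$ along $s_2=0$, and to $\Psi_2$ along $s_1=0$.

\begin{Proposition}
\label{prop:spray}
A supersingular K3 surface $X$ in odd characteristic with a Jacobian elliptic fibration has a non-trivial spray.
\end{Proposition}

\begin{proof}
We choose a moving class that satisfies \eqref{eq:normal}, and $\gamma$ as in Proposition \ref{prop:descent}. By Theorem \ref{thm:ruling}, we may view $\gamma$ as a perfect birational self-map of $X\times\Aff^1$, where $M$ corresponds to the first factor.

The fields $M$ and $(\gamma^{-1})^*M$ are algebraically closed in $L^{\pf}$ and have transcendence degree $2$. They are distinct by Theorem \ref{thm:second}, and so, the second one contains an element that is transcendental over $M$. In other words, $\pr_X\circ\gamma^{-1}$ is not constant on the general line $\{x\}\times\Aff^1$.

Let $t_s(x,w):=(x,w+s)$, and consider
$$
\Theta(x,w,s)\,:=\,(\pr_X\circ\gamma^{-1}\circ t_s\circ\gamma)(x,w).
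$$
If $\gamma$ is an isomorphism of perfections near $(x,w)$, then $\Theta$ is defined at $(x,w,0)$ with value $x$. For general $(x,w)$, it is not constant in $s$. Thus, $\Psi(x,s):=\Theta(x,a,s)$ is a non-trivial spray for general $a\in k$.
\end{proof}

\subsection{From one spray to a primary spray}
In this subsection, we allow every Artin invariant.

\begin{Lemma}
\label{lem:invariant}
Let $g$ be an aperiodic automorphism of a K3 surface $X$. Then, every proper closed subset of $X\times X$ that is invariant under $g\times g$ has dimension at most $2$.
\end{Lemma}

\begin{proof}
Otherwise, the sum of its three-dimensional components is a non-zero effective divisor, whose class in $\Pic(X\times X)=\Pic(X)\oplus\Pic(X)$ is fixed by $g\times g$. But $1$ is not an eigenvalue of $g$.
\end{proof}

\begin{Theorem}
\label{thm:primary}
Let $X$ be a supersingular K3 surface in odd characteristic. If $X$ has a non-trivial spray, then it has a primary spray.
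\end{Theorem}

\begin{proof}
By Theorem \ref{thm:yu}, we may fix an aperiodic automorphism $g$ of $X$.

\step{1}{There exists a dominant spray.}
For a spray $\Psi$, let $R_\Psi\subseteq X\times X$ be the closure of the image of $e_\Psi$. It is irreducible and contains the diagonal, strictly so if $\Psi$ is non-trivial. We have
$$
R_{\Psi_2*\Psi_1}\,\supseteq\,R_{\Psi_1}\cup R_{\Psi_2}
\qquad\mbox{and}\qquad
R_{\Psi^g}\,=\,(g\times g)(R_\Psi).
$$
Hence, an $R_\Psi$ of maximal dimension contains all the others and is invariant under $g\times g$. Its dimension is at least $3$. By Lemma \ref{lem:invariant}, it equals $X\times X$.

\step{2}{The cover attached to a dominant spray.}
Let $\Psi$ be dominant. We represent $e_\Psi$ by a morphism $V\to X\times X$, where $V\subseteq(X\times\Aff^n)^{1/q}$ is open and contains the generic point of $X\times\{0\}$. Let $K_\Psi$ be the separable closure of $k(X\times X)$ in $k(V)$. This is a finite extension that does not depend on $q$, and its degree $d(\Psi)$ equals $1$ if and only if $\Psi$ is primary. Let
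$$
Z_\Psi\,\to\,X\times X
$$
be the normalization in $K_\Psi$. Since $V$ is normal, $e_\Psi$ lifts to a morphism $V\to Z_\Psi$.

Now, suppose that $\Psi=\Psi_2*\Psi_1$, where both $\Psi_i$ are dominant. Restricting the lift, we see that $e_{\Psi_i}$ factors through $Z_\Psi$. It dominates $Z_\Psi$, which is irreducible and finite over $X\times X$. Thus, there are embeddings over $k(X\times X)$
\begin{equation}
\label{eq:embed}
K_{\Psi_2*\Psi_1}\,\hookrightarrow\,K_{\Psi_i},\qquad i=1,2.
\end{equation}

\step{3}{A cover of minimal degree is trivial.}
Choose a dominant spray $\Psi$ for which $d(\Psi)$ is minimal. The cover $Z_{\Psi^g}\to X\times X$ is the composition of $Z_\Psi\to X\times X$ with $g\times g$. In particular, $d(\Psi^g)=d(\Psi)$. By minimality, both embeddings \eqref{eq:embed} for $\Psi^g*\Psi$ are isomorphisms. Hence, $Z_\Psi\cong Z_{\Psi^g}$ over $X\times X$, and the branch locus of $Z_\Psi$ is invariant under $g\times g$.

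By purity, this branch locus is empty or a divisor, and Lemma \ref{lem:invariant} excludes the second case. Thus, $Z_\Psi\to X\times X$ is finite and \'etale. Since $X$ is proper and simply connected, $X\times X$ is simply connected. We conclude that $d(\Psi)=1$.
\end{proof}

We can now prove the main result of this article.

\begin{Theorem}
\label{thm:main}
Let $X$ be a supersingular K3 surface with $\sigma_0\leq9$ in characteristic $p\geq5$.
\begin{enumerate}
\item There exists a primary spray on $X$. Equivalently, for some $q$ and $n$, there is a rational map $\Psi:X\times\Aff^n\dashrightarrow X^{(q)}$ that restricts to Frobenius on $X\times\{0\}$, and such that $(\pr_X,\Psi)$ is primary.
\item There exists a primary rational map $\PP^3\dashrightarrow X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The surface $X$ has a Jacobian elliptic fibration by \cite[Proposition 3.9(1)]{liedtke}. This is a lattice computation that is not affected by the erratum, see also \cite[Section 2.1]{zou}. Thus, Proposition \ref{prop:spray} and Theorem \ref{thm:primary} yield a primary spray $\Psi$. For large $q$, its composition with the Frobenius morphism $X\to X^{(q)}$ is an ordinary rational map. This establishes claim (1).

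The fibers of $e_\Psi$ are geometrically irreducible over a dense open subset of $X\times X$. Hence, $\Psi(x_0,-)$ is primary for general $x_0\in X(k)$. Since $(\Aff^n)^{1/q}\cong\Aff^n$, we obtain a primary rational map $\Aff^n\dashrightarrow X$. Adding a variable if necessary, we may assume $n\geq3$.

The geometric generic fiber of this map is an irreducible and locally closed subset of dimension $n-2$ in affine $n$-space over $\overline{k(X)}$. If $n\geq4$, then its general hyperplane section is irreducible of dimension $n-3$ by Bertini's theorem \cite[Th\'eor\`eme 6.3]{jouanolou}. Hyperplanes that are defined over $k$ are Zariski dense among all hyperplanes. Thus, the restriction to one of them is primary, and claim (2) follows by descending induction on $n$.
\end{proof}

\begin{Remark}
Suppose that the geometric generic fiber of $X\to\PP^1$ is supersingular, as happens for the Kummer surface of a product of supersingular elliptic curves. Then, $b=0$, and $\gamma$ has the form $(x,\tau)\mapsto(\gamma_\tau(x),\tau)$. By Theorem \ref{thm:second}, the $\gamma_\tau$ form a non-constant family of perfect birational self-maps of $X$. Thus, the purely inseparable self-isogenies of these surfaces come in continuous families.
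\end{Remark}

\subsection{Artin invariant $10$}
\label{subsec:ten}
We used $\sigma_0\leq9$ only to find one non-trivial spray. Theorem \ref{thm:main} and the results of the next section hold, with the same proofs, for every supersingular K3 surface in odd characteristic that has one. Moreover, the existence of a non-trivial spray is invariant under purely inseparable isogenies.

This covers the surfaces with $\sigma_0=10$ that have an elliptic fibration with supersingular geometric generic fiber. Indeed, Zou shows in his proof of \cite[Theorem B]{zou} that they are purely inseparably isogenous to their Jacobians. We do not know whether the general surface with $\sigma_0=10$ has a non-trivial spray.

\section{Rational curves and rational points}
\label{sec:points}

In this section, we first show that rational curves and rational points are not confined to the images of separable covers. Then, we prove the approximation theorem. Until Section \ref{subsec:small}, $X$ is a supersingular K3 surface with $\sigma_0\leq9$ in characteristic $p\geq5$.

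\subsection{Covers}
Let $F$ be a field of definition of $X$. We call a subset of $X(F)$ {\em thin} if, outside a proper closed subset, it is contained in the images of the $F$-points of finitely many integral and generically \'etale covers of degree at least $2$.

\begin{Corollary}
\label{cor:covers}
Let $k_0\subseteq k$ be a field of definition for $X$ and for a primary map $\Phi:\Aff^3\dashrightarrow X$.
\begin{enumerate}
\item For every dense open $U\subseteq X$ and every connected finite \'etale cover $U'\to U$, there is a morphism $\PP^1\to X$ that meets $U$, and whose pull-back of $U'$ is connected.
\item For every Hilbertian field $F\supseteq k_0$, the set $X(F)$ is not thin.
\end{enumerate}
\end{Corollary}

\begin{proof}
A primary field extension is linearly disjoint from every finite separable extension. Thus, over any field containing $k_0$, the pull-back under $\Phi$ of a connected finite \'etale cover of an open subset of $X$ is connected. By Bertini's theorem, it remains connected over a general line in $\Aff^3_k$, which gives claim (1). It also follows that preimages of thin sets under $\Phi$ are thin. Since $\Aff^3(F)$ is not thin, we obtain claim (2).
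\end{proof}

\subsection{Weak approximation up to Frobenius}
Local points lift along primary morphisms, once we allow a bounded inseparable extension.

\begin{Lemma}
\label{lem:lift}
Let $V\to W$ be a primary morphism of varieties over a finite field $\FF$. Then, there exist a dense open $W^\circ\subseteq W$ and integers $e_0,q_0$ with the following property. If $\OO\supset\FF$ is a complete discrete valuation ring with finite residue field of cardinality at least $q_0$, then every point of $W^\circ(\OO)$ lifts to $V(\OO^{1/p^{e_0}})$.
\end{Lemma}

\begin{proof}
For large $e_0$, the reduction of the generic fiber over $\FF(W)^{1/p^{e_0}}$ is geometrically integral. We spread out its smooth locus. After shrinking $W$ to $W^\circ$, this gives a smooth morphism
$$
V'\,\to\,(W^\circ)^{1/p^{e_0}}
$$
with non-empty and geometrically irreducible fibers, together with a $W$-morphism $V'\to V$. By the Lang--Weil estimates \cite{lw}, there is a $q_0$ such that every fiber over a finite field with at least $q_0$ elements has a rational point.

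A point of $W^\circ(\OO)$ induces a point of $(W^\circ)^{1/p^{e_0}}$ with values in $\OO^{1/p^{e_0}}$. This ring is complete and has the same residue field as $\OO$. Thus, the reduction of the point lifts to $V'$, and by Hensel's lemma, so does the point itself.
\end{proof}

For a place $v$ of a global field $F$, we denote the completion by $F_v$ and its ring of integers by $\OO_v$.

\begin{Theorem}
\label{thm:approx}
Assume that $X$ is defined over a finite field. Then, there exist a finite extension $\FF_q$ of this field, a finite closed subset $B\subset X_{\FF_q}$, and an integer $e$, such that the following holds. Let $F\supset\FF_q$ be a global field and let $S$ be a finite set of places. Then, every tuple
$$
(x_v)\,\in\,\prod_{v\in S}(X\setminus B)(\OO_v)
$$
lies in the closure of $X(F^{1/p^e})$ inside $\prod_{v\in S}X(F_v^{1/p^e})$.
\end{Theorem}

\begin{proof}
After enlarging the finite field, we may assume that a primary spray $\Psi$ and an aperiodic automorphism $g$ are defined over it.

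\step{1}{The exceptional set.}
Applied to a morphism that represents $e_\Psi$, Lemma \ref{lem:lift} gives a dense open subset $\oU\subseteq X\times X$ and integers $e_0,q_0$. We set $\oU_i:=(g\times g)^i(\oU)$ and $\Psi_i:=\Psi^{g^i}$. Then, the lemma holds for $e_{\Psi_i}$ over $\oU_i$, with the same integers.

The complement $Z$ of $\bigcup_{i\in\ZZ}\oU_i$ is closed and invariant under $g\times g$. Thus, $\dim Z\leq2$ by Lemma \ref{lem:invariant}. Since $X\times X$ is Noetherian, there is a finite set $I\subset\ZZ$ such that $Z$ is the complement of $\bigcup_{i\in I}\oU_i$.

For a general closed point $x_0\in X$, the set
$$
B\,:=\,\{x\in X\,:\,(x_0,x)\in Z\}
$$
is finite, and all $\Psi_i$ with $i\in I$ are defined at $(x_0,0)$. We choose $\FF_q$ such that $x_0$ is rational and $q\geq q_0$.

\step{2}{One parametrization for all places.}
We evaluate the product of the sprays $\Psi_i$, $i\in I$, at $x_0$, and obtain a perfect rational map
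$$
\Phi\,:\,\Aff^m\,=\,\prod_{i\in I}\Aff^n\,\dashrightarrow\,X .
$$
It is defined at the origin, and its restriction to the $i$-th coordinate subspace is $\Phi_i:=\Psi_i(x_0,-)$. We choose $e_1$ such that $\Phi$ and the $\Psi_i$ are represented after extracting $p^{e_1}$-th roots, and set $e:=e_0+e_1$. Then, on their domains, $\Phi$ and the $\Phi_i$ send $F_v^{1/p^{e_0}}$-points continuously to $F_v^{1/p^e}$-points.

\step{3}{Approximation.}
Let $v\in S$. The reduction of $x_v$ is not in $B$, and so, $(x_0,x_v)\in\oU_i(\OO_v)$ for some $i\in I$. By Lemma \ref{lem:lift}, there is an $s_v\in\Aff^n(F_v^{1/p^{e_0}})$ in the domain of $\Phi_i$ with $\Phi_i(s_v)=x_v$.

The domain of $\Phi$ meets the $i$-th coordinate subspace in a dense open set. After an arbitrarily small change of $s_v$ inside this subspace, $\Phi$ is therefore defined at $s_v$, and $\Phi(s_v)$ is as close to $x_v$ as we like. By weak approximation for $\Aff^m$ over the global field $F^{1/p^{e_0}}$, there is a global point $s$ that is close to all $s_v$. Then, $\Phi(s)\in X(F^{1/p^e})$ is close to all $x_v$.
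\end{proof}

We do not know whether $B$ can be taken to be empty. On residue fields, the inseparable extension is not needed.

\begin{Corollary}
\label{cor:interpolation}
We keep the notations of Theorem \ref{thm:approx}. Let $D$ be a smooth, projective, and connected curve over $\FF_q$, for example, $D=\PP^1$. Let $\Sigma\subset D$ be a finite reduced subscheme. Then, every $\FF_q$-morphism $\Sigma\to X\setminus B$ extends to an $\FF_q$-morphism $D\to X$.
\end{Corollary}

\begin{proof}
We may increase $e$ and assume that $p^e$ is a power of $q$. Let $\varphi$ be the $p^e$-th power Frobenius of $X$, and set $F:=\FF_q(D)$. Then, $\varphi$ maps $X(F^{1/p^e})$ to $X(F)$, and it permutes the points of $X\setminus B$ over every finite extension of $\FF_q$.

For $v\in\Sigma$, we lift the preimage under $\varphi$ of the prescribed value to a point $x_v\in(X\setminus B)(\OO_v)$. By Theorem \ref{thm:approx}, there is an $x\in X(F^{1/p^e})$ with the same reductions as the $x_v$. Then, $\varphi(x)\in X(F)$ defines the desired morphism.
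\end{proof}

\subsection{Small characteristics}
\label{subsec:small}
Theorem \ref{thm:main} and the results of this section also hold for supersingular K3 surfaces with $\sigma_0\leq9$ in characteristic $p\leq3$.
\begin{enumerate}
\item Suppose that $X$ is purely inseparably isogenous to $\Aff^2$. Then, the translations of $\Aff^2$ give a primary spray, and weak approximation for $\Aff^2$ gives Theorem \ref{thm:approx} with $B=\emptyset$. By \cite{rs78}, this applies to all supersingular K3 surfaces in characteristic $2$, and to the quasi-elliptic ones in characteristic $3$.
\item If $p=3$ and $\sigma_0\leq9$, then $X$ has a Jacobian fibration of genus $1$ by \cite[Section 2.1]{zou}. If it is quasi-elliptic, then we are in the previous case. If it is elliptic, then our proofs apply, since Proposition \ref{prop:spray} and Theorem \ref{thm:primary} only require $p$ to be odd.
\end{enumerate}

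\end{document}
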